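\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oC}{\overline{C}}
\title{On the Vervaat transform of Brownian bridges in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract:} Let $C$ be an open convex cone in $\R^d$ whose positive harmonic function has degree $p$. We define the Vervaat transform of a path relative to $C$. For a Brownian bridge ending in $-C$, the transform is a first passage path with positive probability if and only if $p<2$. On that event it splits into an excursion and a conditionally independent first passage bridge. The half-line gives the decomposition of Pitman and Tang. For planar wedges we compute the law of the splitting point and the probability of the event, which depends on the endpoint only through the product of its two oblique coordinates. For unconditioned Brownian motion in any dimension, some cyclic shift stays in the cone with probability $(1-p/2)^+$.

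\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\omega$ be a continuous path on $[0,1]$ starting at $0$. Extend it to $\R$ by $\omega(t+1)=\omega(t)+\omega(1)$, and define its cyclic shifts by
$$\theta_t\omega(s):=\omega(t+s)-\omega(t),\qquad 0\le s\le 1.$$
The Vervaat transform $V(\omega)$ of a real path is its shift at the time of its minimum on $[0,1]$. Vervaat \cite{V} proved that $V$ turns a standard Brownian bridge into a Brownian excursion, and Biane \cite{Bi} inverted this by a uniform shift. Pitman and Tang \cite{PT} treated the bridge $B^{\lambda,br}$ of length $1$ from $0$ to $\lambda\neq0$. A second proof appears in Lupu, Pitman and Tang \cite{LPT}.

\begin{theorem}\label{old}\cite{PT,LPT}
For $\lambda<0$, the first return $Z$ of $V(B^{\lambda,br})$ to $0$ has density
\begin{equation}\label{oldZ}
\frac{|\lambda|}{\sqrt{2\pi t(1-t)^3}}\exp\Big(-\frac{\lambda^2t}{2(1-t)}\Big),\qquad 0<t<1.
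\end{equation}
Given $Z$, the path is a Brownian excursion of length $Z$ followed by an independent first passage bridge to $\lambda$.
\end{theorem}

Vervaat's theorem has been extended to L\'evy bridges by Chaumont \cite{Ch}, Miermont \cite{Mi}, Fourati \cite{F} and Uribe Bravo \cite{UB}, and to exchangeable increments in \cite{CU,AU}. Bertoin, Chaumont and Pitman \cite{BCP} obtained first passage bridges by random cyclic shifts. All these results concern real paths, which have a minimum. Here we extend Theorem \ref{old} to $\R^d$, ordered by a convex cone. A path then need not have a minimum, and it may have no suitable cyclic shift at all.

Throughout, $C\ne\R^d$ is a nonempty open convex cone. Call $t\ge0$ a \emph{ladder time} of $\omega$ if
$$\omega(s)-\omega(t)\in\oC\quad\text{for all } s\in[0,t].$$
Call $\omega$ a \emph{first passage path} if its terminal time is a ladder time. Let $\tau(\omega)$ be the last ladder time in $[0,1]$, and put
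$$V(\omega):=\theta_{\tau(\omega)}\omega,\qquad \cE:=\{\text{some cyclic shift is a first passage path}\}.$$
For $C=(0,\infty)$ and a path with a unique minimum, $V$ is the usual transform and $\cE=\{\omega(1)\le0\}$.

Let $h$ be the positive harmonic function on $C$ that vanishes on $\partial C$, extended by $0$. It is unique up to a constant and homogeneous of some degree $p\ge1$. With $\varphi_t$ the Gaussian kernel on $\R^d$, set
$$u_t(x):=t^{-p}h(x)\varphi_t(x),\qquad \gamma:=1-p/2.$$
For $x\in C$, the \emph{first passage bridge} $\FF^{t,x}$ is the law of the path $f$ from $0$ to $-x$ such that $x+f$ is Brownian motion conditioned to stay in $C$ and reach the vertex at time $t$ (Section 2.1).

When $p<2$, the pieces of a Brownian path between its ladder times have an It\^o measure $n$ (Section 2.2). We call them \emph{excursions}, and write $\zeta$ for the lifetime of an excursion $e$. The measure $\Pi(dt,dy):=n(\zeta\in dt,\,-e_\zeta\in dy)$ is the L\'evy measure associated with the Laplace exponent
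\begin{equation}\label{Phi}
\Phi(q,\xi):=\Big(\int_0^\infty\!\!\int_C e^{-qt-\xi\cdot x}\,u_t(x)\,dx\,dt\Big)^{-1}.
\end{equation}
Here $q>0$ and $\operatorname{Re}\xi$ lies in the dual cone. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a Brownian bridge of length $1$ in $\R^d$ from $0$ to $\lambda=-x$, and let $\rho(x):=\PP(\cE)$.

(a) If $C$ is a half-space, then $\rho=1_{\oC}$. Otherwise, $\rho(x)>0$ if and only if $p<2$ and $x\in C$.

(b) Let $p<2$ and $x\in C$. On $\cE$, the path $V(X)$ is a first passage path and has a first positive ladder time $Z<1$. With $Y:=-V(X)_Z$,
\begin{equation}\label{ZY}
\PP(\cE,\ Z\in dt,\ Y\in dy)=\frac{t\,u_{1-t}(x-y)}{\varphi_1(x)}\,\Pi(dt,dy),\qquad 0<t<1.
\end{equation}
Given $\cE$ and $(Z,Y)$, the path consists of two independent pieces:
\begin{itemize}
\item $(V(X)_s;\,0\le s\le Z)$ is an excursion with law $n(\,\cdot\mid\zeta=Z,\ e_\zeta=-Y)$;
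\item $(V(X)_{Z+s}+Y;\,0\le s\le 1-Z)$ is a first passage bridge with law $\FF^{1-Z,\,x-Y}$.
\end{itemize}
Given $\cE$ and $V(X)$, the time $A:=1-\tau(X)$ is uniform on $[0,Z]$.
\end{theorem}

For $C=(0,\infty)$ take $h(x)=x$. Then $u_t(x)$ is the first passage density, $\Pi=(2\pi t^3)^{-1/2}dt\,\delta_0(dy)$, and \eqref{ZY} becomes \eqref{oldZ}. Since $X=\theta_AV(X)$, the last assertion of the theorem is a converse of Biane's type.

In the plane, $C$ is a wedge of angle $\alpha$ and $p=\pi/\alpha$. The new range is therefore $\pi/2<\alpha<\pi$, and there everything can be computed. Let $v_1,v_2$ be the unit vectors along the sides. We write $x=x_1v_1+x_2v_2$ and $\xi_i=\xi\cdot v_i$, and take $h=r^p\sin p\theta$ in polar coordinates.

\begin{theorem}\label{wedge}
Let $C$ be a wedge of angle $\alpha\in(\pi/2,\pi)$.

(a) With $\kappa=\sqrt{2q}$, $\xi_1=\kappa\cos a$ and $\xi_2=\kappa\cos b$,
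\begin{equation}\label{Phiw}
\Phi(q,\xi)=\sin(p\pi)\,\frac{\kappa^2-|\xi|^2}{\kappa^p(\cos pa+\cos pb)}.
\end{equation}

(b) For $x\in C$, the probability $\rho(x)$ depends only on $z=x_1x_2$:
\begin{equation}\label{rho}
\rho(x)=\frac{2p^2e^{z\cos\alpha}}{z\sin\alpha}\sum_{j\ge1}j\,\sin\big(j\pi(p-1)\big)\,I_{jp}(z),
\end{equation}
where $I_\nu$ is the modified Bessel function.
\end{theorem}

Proposition \ref{dens} inverts \eqref{Phiw} and gives the density in \eqref{ZY} as a double integral. For a general cone with $d\ge3$ we have no closed form for $\rho$, and we know $\Pi$ only through \eqref{Phi}. The Gaussian average of $\rho$, however, is always explicit.

\begin{theorem}\label{free}
For Brownian motion $B$ on $[0,1]$ and any $C$,
$$\PP(\cE)=\PP(\text{some cyclic shift of $B$ stays in }\oC)=(1-p/2)^+.$$
If $p<2$, then given $\cE$ the first positive ladder time $Z$ of $V(B)$ has the $\mathrm{Beta}(p/2,1-p/2)$ law. The increments of $V(B)$ before and after $Z$ are conditionally independent given $\cE$ and $Z$.
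\end{theorem}

Ladder times relative to a cone are classical. For random walks see Greenwood and Shaked \cite{GS}. For Brownian motion they are cone times, found by Burdzy \cite{Bu} for circular cones and by Shimura \cite{Sh} in the plane. Le Gall \cite{LG} constructed their local time in the plane and showed that the ladder process is stable; see also Williams \cite{W}. Section 2.2 adapts this theory to an arbitrary convex cone. Le Gall asked for the L\'evy measure of the ladder process, and Da Silva, Powell and Watson \cite{DPW} found it for $\alpha=2\pi/3$. Proposition \ref{dens} gives it for every angle.

There are also parallels in Liouville quantum gravity, through the mating of trees \cite{DMS}. Formula \eqref{Phiw} should correspond to a special value of the boundary reflection coefficient of \cite{ARSZ}. Closing a chain of excursions into a ring is analogous to the pinched quantum annulus of \cite{LSYZ}. We do not use that theory.

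The paper is arranged as follows. Section 2 proves Theorem \ref{main}, apart from the case $x\in\partial C$. Section 3 treats wedges and settles that case. Section 4 treats unconditioned Brownian motion. The Appendix contains a heat kernel estimate and the integral formulas that we quote.

\section{Path decomposition for Vervaat bridges in a cone}

The idea is to view $V(X)$ as the periodic path seen from a length-biased gap between ladder times. By stationarity this gap can be moved to the end of $[0,1]$, where ordinary excursion theory applies.

We use repeatedly that $\oC+\oC\subset\oC$ and $C+\oC\subset C$. Paths of finite lifetime are compared through their lifetimes and the uniform distance between the stopped paths. The letter $K$ without a subscript denotes a constant that may change.

\subsection{First passage bridges}

Let $T_C$ be the exit time of Brownian motion from $C$, and let $\varphi^C_t(x,y)$ be the killed heat kernel. Put $c_0:=\int u_1$, so that $\int u_t=c_0t^{-p/2}$. The next lemma follows from the expansion of Ba\~nuelos and Smits \cite{BS}, as shown in the Appendix.

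\begin{lemma}\label{heat}
There is $x_0\in C$ such that, for each $t>0$, $\varepsilon^{-p}\varphi^C_t(\varepsilon x_0,\cdot)\to u_t$ in $L^1(\R^d)$ as $\varepsilon\downarrow0$. Moreover, $\varepsilon^{-p}\PP_{\varepsilon x_0}(T_C>t)\le Kt^{-p/2}$ for all $\varepsilon,t>0$.
\end{lemma}

Let $B^h$ be the Doob $h$-transform of killed Brownian motion, started at $x\in C$. Its norm is a Bessel process of dimension $d+2p$. Define $\FF^{t,x}$ as the law of the path $f$ given by
$$x+f_s=(1-s/t)\,B^h_{st/(t-s)}\quad(s<t),\qquad f_t=-x.$$
Then $|x+f|$ is a Bessel bridge from $|x|$ to $0$, so $f$ is continuous. The same change of variables preserves $C$ and turns Brownian motion into a Brownian bridge to $0$. Hence, on $[0,s]$ with $s<t$, the density of $\FF^{t,x}$ with respect to Wiener measure is
\begin{equation}\label{Fdens}
1\{x+B_r\in C\text{ for all }r\le s\}\,\frac{u_{t-s}(x+B_s)}{u_t(x)}.
\end{equation}

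The map $(t,x)\mapsto\FF^{t,x}$ is weakly continuous on $(0,\infty)\times C$. Indeed, \eqref{Fdens} is almost surely continuous at any given $(t,x)$, so Scheff\'e's lemma handles $[0,s]$. The Bessel bridge controls the rest of the path, locally uniformly in $(t,x)$.

\subsection{Ladder times of Brownian motion}

Let $B$ be Brownian motion on $[0,\infty)$ started at $0$, and let $M$ be its closed set of ladder times. Here $\theta_TB:=B_{T+\cdot}-B_T$.

\begin{proposition}\label{ladder}
If $p\ge2$, then $M=\{0\}$ almost surely. If $p<2$, then $M$ is the support of a continuous adapted increasing process $\Lambda$ with $\Lambda_0=0$ and $\Lambda_\infty=\infty$. It satisfies $\Lambda_{T+t}=\Lambda_T+\Lambda_t\circ\theta_T$ for finite stopping times $T\in M$. For measurable $H\ge0$,
\begin{equation}\label{palm}
\EE\int_0^\infty H(B|_{[0,t]})\,d\Lambda_t=\int_0^\infty dt\int_C dx\;u_t(x)\,\FF^{t,x}(H).
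\end{equation}
\end{proposition}

\textbf{Proof:} Let $M_\varepsilon:=\{t\ge0:\varepsilon x_0+B_s-B_t\in C\text{ for all }s\le t\}$. By time reversal, $\PP(t\in M_\varepsilon)=\PP_{\varepsilon x_0}(T_C>t)$. If $T\in M$, the additivity of the cone gives
\begin{equation}\label{regen}
M_\varepsilon\cap[T,\infty)=T+M_\varepsilon(\theta_TB),\qquad M\cap[T,\infty)=T+M(\theta_TB).
\end{equation}

\emph{The case $p\ge2$.} Put $\psi(t):=\EE\,\mathrm{Leb}(M_1\cap[0,t])$. This is positive, and is $O(\log t)$ at infinity by Lemma \ref{heat}. Suppose $\PP(M\ne\{0\})>0$. By scaling, there is $b>1$ with $\beta:=\PP(M\cap[1,b]\ne\emptyset)>0$. Apply \eqref{regen} and the strong Markov property at the first point of $M\cap[s,\infty)$. This gives $\psi((b+1)s)\ge(1+\beta)\psi(s)$ for all $s>0$. So $\psi$ grows at least like a power, a contradiction.

\emph{Construction of $\Lambda$ for $p<2$.} Put $\Lambda^\varepsilon_t:=\varepsilon^{-p}\mathrm{Leb}(M_\varepsilon\cap[0,t])$. For $s<t$, independence of increments gives
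$$\PP(s\in M_\varepsilon)\int_{\varepsilon x_0+C}\varphi^C_{t-s}(\delta x_0,y)\,dy\ \le\ \PP(s\in M_\varepsilon,\,t\in M_\delta)\ \le\ \PP(s\in M_\varepsilon)\,\PP(t-s\in M_\delta).$$
For the lower bound, note that $s\in M_\varepsilon$ and $\delta x_0+B_s-B_t\in\varepsilon x_0+C$ imply $\delta x_0+B_r-B_t\in C$ for all $r\le s$.

By Lemma \ref{heat}, the middle term divided by $(\varepsilon\delta)^p$ tends to $c_0^2s^{-p/2}(t-s)^{-p/2}$ as $\varepsilon,\delta\to0$, and is bounded by a multiple of this limit. The limit is locally integrable because $p<2$. Thus $\Lambda^\varepsilon_t$ is Cauchy in $L^2$, and its limit satisfies
$$\EE\Lambda_t=c_0t^\gamma/\gamma,\qquad \EE(\Lambda_{t_2}-\Lambda_{t_1})^2=2c_0^2\iint_{t_1<s<t<t_2}s^{-p/2}(t-s)^{-p/2}\,ds\,dt.$$
Fix a sequence $\varepsilon\to0$ along which the convergence is almost sure at all rational times. Summed over a partition of $[0,t]$, the second moments tend to $0$ with the mesh. So the increasing limit has no jumps, and the convergence holds at all times. The measure $d\Lambda$ is carried by $\bigcap_\varepsilon\overline{M_\varepsilon}=M$, and \eqref{regen} gives its additivity.

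By scaling, $(\Lambda_{ct})_{t\ge0}$ has the law of $(c^\gamma\Lambda_t)_{t\ge0}$. Hence $\PP(\Lambda_t>0)$ is positive and independent of $t$, and it equals $1$ by Blumenthal's law. Scaling then gives $\Lambda_\infty=\infty$. By additivity, $\Lambda$ increases immediately after $\inf(M\cap[r,\infty))$ for every rational $r\ge0$. So its support is all of $M$.

\emph{Proof of \eqref{palm}.} Let $H_0$ be a bounded functional of $B|_{[0,s]}$. Let $\phi$ be continuous with compact support in $(s,\infty)\times\R^d$. On $\{t\in M_\varepsilon\}$, with $w=\varepsilon x_0-B_t$, the path $w+B$ runs in $C$ from $w$ to $\varepsilon x_0$. Therefore $\EE[H_0\int\phi(t,B_t)\,d\Lambda^\varepsilon_t]$ equals
$$\int dt\int_C dw\;\phi(t,\varepsilon x_0-w)\,\EE\big[H_0\,1\{w+B[0,s]\subset C\}\,\varepsilon^{-p}\varphi^C_{t-s}(w+B_s,\varepsilon x_0)\big].$$
Let $\varepsilon\to0$, using the $L^2$ bound on one side and Lemma \ref{heat} and \eqref{Fdens} on the other. This proves \eqref{palm} for $H=H_0\,\phi$. Since paths are continuous, these functionals determine both measures. $\square$

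\medskip
Assume now that $p<2$. The set $M$ is perfect, and it is Lebesgue-null because $\PP(t\in M)=0$ for $t>0$. To each gap $(G,D)$ of $M$ attach the excursion $e=(B_{G+s}-B_G;\,0\le s\le D-G)$. By Proposition \ref{ladder} and It\^o's theorem \cite[Chapter XII]{RY}, the excursions indexed by $\Lambda$ form a Poisson point process. Its intensity defines $n$. The compensation formula and \eqref{palm} give
\begin{equation}\label{comp}
\EE\sum_{(G,D)}H(B|_{[0,G]},e)=\int n(de)\int_0^\infty ds\int_Cdw\;u_s(w)\int\FF^{s,w}(df')\,H(f',e).
\end{equation}

Let $\sigma$ be the right-continuous inverse of $\Lambda$. Then $(\sigma,-B_\sigma)$ is a L\'evy process in $\R_+\times\oC$ with L\'evy measure $\Pi$. By \eqref{palm} its potential measure is $u_t(x)\,dt\,dx$, so its Laplace exponent is \eqref{Phi}. The subordinator $\sigma$ has no drift, and its exponent is $\Phi(q,0)=q^\gamma/(c_0\Gamma(\gamma))$. Hence
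\begin{equation}\label{nzeta}
n(\zeta\in dt)=\frac{\gamma\,t^{-1-\gamma}}{c_0\,\Gamma(\gamma)\Gamma(1-\gamma)}\,dt.
\end{equation}

\subsection{The periodic ladder set}

For a path $\omega$ on $[0,1]$, extended to $\R$ as in the Introduction, put $x=-\omega(1)$ and
$$R:=\{t\in\R:\omega(s)-\omega(t)\in\oC\text{ for all }s\le t\}.$$
This set is closed and $1$-periodic. We write $M(\omega)$ for the set of ladder times in $[0,1]$.

\begin{lemma}\label{det}
(a) The shift $\theta_t\omega$ is a first passage path if and only if $t\in R$. This forces $x\in\oC$.

(b) If $x\in\oC$, then $t\in[0,1]$ belongs to $R$ if and only if $t\in M(\omega)$ and $x+\omega(s)-\omega(t)\in\oC$ for all $s\in[t,1]$.

(c) If $t\in R\cap[0,1]$, then $R$ and $M(\omega)$ agree on $[t,1]$. If $R\ne\emptyset$, then $\tau=\max(R\cap[0,1])$ and $M(V(\omega))=(R-\tau)\cap[0,1]$.
\end{lemma}

\textbf{Proof:} The shift $\theta_t\omega$ is a first passage path exactly when $\omega(s)-\omega(t)\in\oC$ for $s\in[t-1,t]$. Taking $s=t-1$ gives $x\in\oC$. The relation $\omega(s-1)=\omega(s)+x$ then extends the condition to all $s\le t$. This proves (a), and splitting $[t-1,t]$ at $0$ proves (b).

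If $t\in R$ and $t'\ge t$, the additivity of the cone shows that $t'\in R$ if and only if $\omega(s)-\omega(t')\in\oC$ for $s\in[t,t']$. This gives (c). $\square$

\medskip
In particular $\cE=\{R\ne\emptyset\}$. Now let $\omega=X$ be the bridge. We use two standard facts. The law of $(X_{r+t}-X_r)_{t\in\R}$ does not depend on $r$. On $[0,s]$ with $s<1$, the law of $X$ is equivalent to Wiener measure.

\begin{lemma}\label{perfect}
Almost surely $1\notin R$. If $p\ge2$, then $R=\emptyset$ almost surely. If $p<2$ and $x\in C$, then almost surely $R$ has no isolated point.
\end{lemma}

\textbf{Proof:} If $1\in R$, the bridge $X_{1-s}-X_1$ stays in a closed half-space whose boundary contains its starting point. This has probability $0$. If $p\ge2$, then $R\cap(0,1)\subset M(X)\cap(0,1)=\emptyset$ by Proposition \ref{ladder}, so $R=\emptyset$.

Let $p<2$ and $x\in C$. Almost surely, for every rational $r$, the set $M(\theta_rX)$ has no isolated point in $(0,1)$. Choose $\delta\in(0,1)$ so that $X$ oscillates by less than $\operatorname{dist}(x,\partial C)$ on every interval of length $\delta$. By Lemma \ref{det}(b), the sets $R-r$ and $M(\theta_rX)$ agree on $(1-\delta,1)$. Every point of $R$ lies in $r+(1-\delta,1)$ for some rational $r$, so none is isolated. $\square$

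\subsection{Proof of the decomposition}

Let $p<2$ and $x\in C$. To each bounded gap $(G,D)$ of $R$ attach two paths starting at $0$. The path $e$ consists of the increments of $X$ over $[G,D]$, and the path $f$ of its increments over $[D-1,G]$. By Lemma \ref{perfect}, all these gaps have length $\zeta<1$.

On $\cE$, exactly one gap contains $1$. By Lemma \ref{det}(c), for this gap $G=\tau$ and $\zeta=Z$, and $V(X)$ is $e$ followed by $f$.

\medskip
\emph{Step 1: length-biasing.} The mean measure of the points $(D,e,f)$ is invariant under translations of $D$, and it is locally finite on $\{\zeta\ge\eta\}$ for each $\eta>0$. So it has the form $dt\otimes Q(de,df)$. For the gap containing $1$ we have $A=1-D+\zeta$. Hence
\begin{equation}\label{bias}
\EE[H(e,f,A);\cE]=\int Q(de,df)\int_0^{\zeta}H(e,f,a)\,da.
\end{equation}
Part (b) of Theorem \ref{main} will follow once we prove that
\begin{equation}\label{Q}
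Q(de,df)=1\{\zeta<1\}\,n(de)\,\frac{u_{1-\zeta}(x+e_\zeta)}{\varphi_1(x)}\,\FF^{1-\zeta,\,x+e_\zeta}(df).
\end{equation}

\emph{Step 2: a gap near the end of the bridge.} Let $H_1(e)$ be bounded and measurable, and vanish unless $\eta\le\zeta\le1-\eta$. Let $H_2(f)$ be bounded and continuous. For $0<\delta<\eta/2$,
$$Q(H_1H_2)=\delta^{-1}\,\EE\sum_{1-\delta<D<1}H_1(e)H_2(f).$$
The gaps that contribute satisfy $0<G<D<1$. By Lemma \ref{det}(c), they are exactly the gaps of $M(X)$ for which in addition $G\in R$. Let $\chi$ be the indicator of this last condition.

Put $f'=X|_{[0,G]}$ and $r=1-D$, and let $\beta$ be the path of increments of $X$ over $[D,1]$. Then $f$ is the concatenation $\beta\oplus f'$.

The right ends $D$ of gaps of $M(X)$ of length at least $\eta$ are stopping times. Up to such a time $D<1$, the bridge has density $\varphi_{1-D}(\lambda-X_D)/\varphi_1(x)$ with respect to Wiener measure, and afterwards it continues as a bridge. We may therefore apply \eqref{comp}. There $X_D=e_\zeta-w$, so $\beta$ ends at $w-x-e_\zeta$. Integrating over $w$ against $\varphi_r(w-x-e_\zeta)$ turns $\beta$ into a free Brownian path of length $r$. We obtain
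\begin{equation}\label{avg}
\varphi_1(x)\,Q(H_1H_2)=\int n(de)\,H_1(e)\,\frac1\delta\int_0^\delta dr\;\EE\Big[u_s(w)\int\FF^{s,w}(df')\,H_2(\beta\oplus f')\,\chi\Big].
\end{equation}
Here $s=1-\zeta-r$ and $w=x+e_\zeta+\beta_r$, and the expectation is over $\beta$.

\medskip
\emph{Step 3: the limit $\delta\to0$.} Fix $e$ and put $w_0=x+e_\zeta$. If $w_0\notin C$, then $u_s(w)\to0$ as $r\to0$.

Suppose that $w_0\in C$. We claim that $\chi=1$ as soon as $w_0+\beta$ stays in $C$. For $t\in[G,1]$,
$$x+X_t-X_G=w_0+(X_t-X_D).$$
For $t\le D$ this lies in $C$ because $D$ is a ladder time. For $t\ge D$ it equals $w_0+\beta_{t-D}$. So Lemma \ref{det}(b) proves the claim. By the continuity of $u$ and the weak continuity of $\FF$, the expectation in \eqref{avg} tends to $u_{1-\zeta}(w_0)\,\FF^{1-\zeta,w_0}(H_2)$ as $r\to0$.

Finally, $u_s$ is uniformly bounded for $s\ge\eta/2$, and $n(\zeta\ge\eta)<\infty$. Dominated convergence gives \eqref{Q}, which proves part (b).

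\medskip
We turn to part (a). For a half-space and $x\in\oC$, shifting at a minimum of the normal coordinate gives a first passage path. Lemmas \ref{det} and \ref{perfect} show that $\rho(x)=0$ if $x\notin\oC$ or $p\ge2$. If $p<2$, then by \eqref{nzeta} and scaling, $\Pi$ charges every neighbourhood of the origin. So \eqref{ZY} gives $\rho(x)>0$ for $x\in C$. The remaining case $x\in\partial C$ is treated at the end of Section 3.2. $\square$

\medskip
\textbf{Remark:} The proof applies to a bridge of any length $T$. With Brownian scaling it gives
\begin{equation}\label{renew}
\rho(x/\sqrt T)\,\varphi_T(x)=\int_{t<T} t\,u_{T-t}(x-y)\,\Pi(dt,dy),\qquad x\in C.
\end{equation}
Taking Laplace transforms yields an identity of Spitzer's type:
\begin{equation}\label{spitzer}
\int_0^\infty\!\!\int_Ce^{-qt-\xi\cdot x}\rho(x/\sqrt t)\,\varphi_t(x)\,dx\,dt=\partial_q\log\Phi(q,\xi).
\end{equation}

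\section{Vervaat bridges in a wedge}

In this section $C$ is a wedge of angle $\alpha\in(\pi/2,\pi)$, so that $1<p<2$. Note that
$$\xi\cdot x=\xi_1x_1+\xi_2x_2,\qquad dx=\sin\alpha\,dx_1dx_2,\qquad |x|^2=x_1^2+x_2^2+2x_1x_2\cos\alpha.$$
We write $\partial_i=\partial/\partial\xi_i$. Unless stated otherwise $0<\xi_i<\kappa$, that is, $a,b\in(0,\pi/2)$. Identities extend to other values by analyticity. Formulas \eqref{B1}--\eqref{B5} are listed in the Appendix.

\subsection{The Laplace exponent}

\textbf{Proof of Theorem \ref{wedge}(a):} Let $w(x):=K_p(\kappa r)\sin p\theta$. It is integrable on $C$ and solves $\Delta w=\kappa^2w$. By \eqref{B1},
$$\frac1{\Phi(q,\xi)}=\frac{\kappa^p}{\pi}\int_Ce^{-\xi\cdot x}w(x)\,dx.$$
Put $N(\xi):=(\kappa^2-|\xi|^2)\int_Ce^{-\xi\cdot x}w\,dx$. With $\psi:=x_ix_je^{-\xi\cdot x}$ we have $\partial_i\partial_jN=\int_Cw\,(\kappa^2-\Delta)\psi\,dx$.

Apply Green's formula on $C\cap\{r>\varepsilon\}$. The arc contributes $O(\varepsilon^{2-p})$. On both sides of the wedge, $w$ vanishes and its outward normal derivative is $-pK_p(\kappa r)/r$. Hence
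$$\partial_1\partial_2N=0,\qquad \partial_i^2N=-p\int_0^\infty re^{-\xi_ir}K_p(\kappa r)\,dr.$$
Differentiate \eqref{B2} in $c=\cos a$ and continue analytically in $\nu$ up to $\nu=p$. This gives
\begin{equation}\label{Kp}
\int_0^\infty re^{-cr}K_p(r)\,dr=-\frac{\pi}{p\sin p\pi}\,\frac{d^2}{dc^2}\cos pa.
\end{equation}
It follows that $N-\pi(\cos pa+\cos pb)/\sin p\pi$ is an affine function of $\xi$.

On the arc $a+b=\alpha$ we have $|\xi|=\kappa$ and $\cos pa+\cos pb=0$. So this affine function vanishes on an arc of a circle, and is identically zero. This proves \eqref{Phiw}. $\square$

\medskip
The exponent has a product form. We have
$$\kappa^2-|\xi|^2=-\frac{\kappa^2}{\sin^2\alpha}\big(\cos(a+b)-\cos\alpha\big)\big(\cos(a-b)-\cos\alpha\big),$$
and therefore
\begin{equation}\label{prod}
\Phi=c_\alpha\,\kappa^{2-p}g(a+b)\,g(a-b),\qquad g(s):=\frac{\cos s-\cos\alpha}{\cos(ps/2)},\qquad c_\alpha:=\frac{|\sin p\pi|}{2\sin^2\alpha}.
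\end{equation}

\subsection{The probability of a first passage shift}

Put
$$S(k):=\frac{\sinh^2(\pi-\alpha)k}{\sinh\alpha k},\qquad J(z):=\int_0^\infty k\,S(k)K_{ik}(z)\,dk.$$
We shall use the elementary identity
\begin{equation}\label{hyp}
\frac{\sinh\alpha k-S(k)}{\sinh\pi k}=\frac{\sinh(2\alpha-\pi)k}{\sinh\alpha k}.
\end{equation}
Shifting the contour in $K_{ik}(r)=\frac12\int_\R e^{-r\cosh u+iku}du$ gives
$$|K_{ik}(r)|\le e^{-\delta k}K_0(r\cos\delta),\qquad k\ge0,\quad 0\le\delta<\pi/2.$$
Choose $\delta>\max(\alpha/2,\,2\pi-3\alpha)$, which is possible because $\pi/2<\alpha<\pi$. This bound shows that $J$ is continuous on $(0,\infty)$, and it justifies every use of Fubini's theorem in this subsection.

\begin{lemma}\label{KL}
For $x\in C$ and $z=x_1x_2$,
$$1-\rho(x)=\frac{2e^{z\cos\alpha}}{\pi z\sin\alpha}\,J(z).$$
\end{lemma}

\textbf{Proof:} Apply $\partial_1\partial_2$ to \eqref{spitzer} and integrate in $q$ up to infinity. By homogeneity, $\partial_1\partial_2\log\Phi\to0$ as $q\to\infty$. Using \eqref{prod}, we get
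\begin{equation}\label{d12}
\int_0^\infty\!\!\int_Ce^{-qt-\xi\cdot x}\,\frac{x_1x_2}{t}\,\rho\Big(\frac x{\sqrt t}\Big)\varphi_t(x)\,dx\,dt=\frac{(\log g)''(a-b)-(\log g)''(a+b)}{\kappa^2\sin a\sin b}.
\end{equation}
The partial fraction expansion of $(\log g)''$ is
$$-(\log g)''(s)=\sum_{c\in\pm\alpha+2\pi\mathbb Z}(s-c)^{-2}-\sum_{c\in\alpha+2\alpha\mathbb Z}(s-c)^{-2}.$$
The terms $c=\pm\alpha$ cancel, and all others have $|c|\ge2\pi-\alpha$. Use $(c-s)^{-2}+(c+s)^{-2}=2\int_0^\infty ke^{-ck}\cosh ks\,dk$ and sum the geometric series. For $|s|<2\pi-\alpha$ this gives
\begin{align*}
-(\log g)''(s)&=\int_0^\infty k\cosh ks\,\Big(\frac{2\cosh(\pi-\alpha)k}{\sinh\pi k}-\frac1{\sinh\alpha k}\Big)dk\\
&=\int_0^\infty k\cosh ks\;\frac{\sinh\alpha k-S(k)}{\sinh^2\pi k}\,dk,
\end{align*}
where the second line uses \eqref{hyp}. By \eqref{B2} with $\nu=ik$, the right side of \eqref{d12} is therefore the Laplace transform in $(x_1,x_2)$ of
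$$\frac2{\pi^2}\int_0^\infty k\,\big(\sinh\alpha k-S(k)\big)K_{ik}(\kappa x_1)K_{ik}(\kappa x_2)\,dk.$$

We treat the two terms separately. Differentiating \eqref{B3} at $\beta=\alpha$ and using \eqref{B1}, the term with $\sinh\alpha k$ equals
$$x_1x_2\sin\alpha\;\frac{\kappa K_1(\kappa|x|)}{\pi|x|}=x_1x_2\sin\alpha\int_0^\infty e^{-qt}\varphi_t(x)\,\frac{dt}t.$$
By \eqref{B4}, the term with $S$ equals
$$\frac1{\pi^2}\int_0^\infty e^{-qt-(x_1^2+x_2^2)/2t}J(x_1x_2/t)\,\frac{dt}t.$$
Uniqueness of Laplace transforms now gives, for almost every $(t,x)$,
$$x_1x_2\sin\alpha\,\big(1-\rho(x/\sqrt t)\big)\varphi_t(x)=\pi^{-2}e^{-(x_1^2+x_2^2)/2t}J(x_1x_2/t).$$
By scaling, the lemma holds for almost every $x\in C$.

To remove the exceptional set, realize all the bridges as $B^{0,br}_t-xt$. If $x'-x\in\oC$, the periodic ladder set for $x$ is contained in that for $x'$. Hence
\begin{equation}\label{mono}
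\rho(x)\le\rho(x')\qquad\text{whenever }x'-x\in\oC.
\end{equation}
Approach $x$ from within $x+C$ and from within $x-C$, through points where the formula holds. Since $J$ is continuous, the formula holds at $x$. $\square$

\medskip
\textbf{Proof of Theorem \ref{wedge}(b):} Since $K_{ik}=\pi(I_{-ik}-I_{ik})/(2i\sinh\pi k)$, identity \eqref{hyp} gives
$$J(z)=\frac\pi{2i}\int_\R k\Big(\frac{\sinh\alpha k}{\sinh\pi k}-\frac{\sinh(2\alpha-\pi)k}{\sinh\alpha k}\Big)I_{-ik}(z)\,dk.$$
Away from its poles, the bracket equals $S(k)/\sinh\pi k=O(e^{(\pi-3\alpha)|\operatorname{Re}k|})$. For $\operatorname{Im}k=y\ge0$, the power series of $I_\nu$ gives
$$|I_{-ik}(z)|\le \frac{e^z(z/2)^y}{|\Gamma(1-ik)|}\le\frac{e^z(z/2)^y\,e^{\pi|\operatorname{Re}k|/2}}{\Gamma(1+y)}.$$
As $\alpha>\pi/2$, we may push the contour to $+i\infty$ along lines at a fixed distance from the poles. The residues at $k=ij$ and $k=ijp$ give
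$$J(z)=\pi\sum_{j\ge1}(-1)^{j+1}j\sin(j\alpha)I_j(z)-\pi p^2\sum_{j\ge1}j\sin\big(j\pi(p-1)\big)I_{jp}(z).$$
Differentiating $e^{-z\cos\alpha}=I_0(z)+2\sum_{j\ge1}(-1)^jI_j(z)\cos j\alpha$ in $\alpha$ shows that the first sum equals $\frac12z\sin\alpha\,e^{-z\cos\alpha}$. Lemma \ref{KL} now gives \eqref{rho}. $\square$

\medskip
\textbf{End of the proof of Theorem \ref{main}(a):} Let $C\subset\R^d$ be any open convex cone other than a half-space, and let $x\in\partial C$. Intersect a supporting half-space at $x$ with a different supporting half-space. This gives a cone $C'\times\R^{d-2}$ containing $C$, where $C'$ is a wedge of angle $\alpha<\pi$ whose boundary contains the projection of $x$.

Enlarging the cone enlarges $\cE$, so it suffices to treat $C'$. If $\alpha\le\pi/2$, Lemma \ref{perfect} applies. Otherwise \eqref{rho} is $O(z^{p-1})$ as $z\to0$, and \eqref{mono} gives $\rho(x)=0$. $\square$

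\subsection{The density of the splitting point}

Fix $\vartheta$ with $3\pi/4<\vartheta<\min(\pi,3\alpha/2)$. Let $L$ be the branch of hyperbola $\{\cos(\vartheta+iu):u\in\R\}$, oriented upwards. Define
$$\Psi(\cos a,\cos b):=g(a+b)g(a-b),\qquad \mathcal H_t(m):=\frac{t^{p/2-3}}{\sqrt{2\pi}}\,e^{-m^2/4t}D_{5-p}\Big(\frac m{\sqrt t}\Big),$$
where $D_\nu$ is the parabolic cylinder function.

\begin{proposition}\label{dens}
With $y=y_1v_1+y_2v_2$, we have $\Pi(dt,dy)=\varpi(t,y_1,y_2)\,dt\,dy_1dy_2$ on $(0,\infty)^3$, where
$$\varpi(t,y_1,y_2)=\frac{c_\alpha}{4\pi^2}\int_L\int_L\mathcal H_t(-y_1c_1-y_2c_2)\,\Psi(c_1,c_2)\,dc_1\,dc_2.$$
There is no mass on $\{y_1y_2=0\}$.
\end{proposition}

\textbf{Proof:} The function $g$ is even and holomorphic for $|\operatorname{Re}s|<3\alpha$. It is $O(e^{\gamma|\operatorname{Im}s|})$ for $|\operatorname{Re}s|\le2\vartheta$. So $\Psi$ is holomorphic when $c_1,c_2$ lie on or to the right of $L$, and there
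$$|\Psi(c_1,c_2)|\le K(1+|c_1|+|c_2|)^{2-p}.$$
For $c_1,c_2\in L$, the number $m=-y_1c_1-y_2c_2$ satisfies $|\arg m|\le\pi-\vartheta<\pi/4$, and $|m|$ is comparable to $y_1|c_1|+y_2|c_2|$. In this sector $|\mathcal H_t(m)|\le Kt^{p/2-3}e^{-|m|^2/Kt}$. For fixed $q>0$ it follows that
$$\int_0^\infty e^{-qt}|\mathcal H_t(m)|\,dt\le K|m|^{p-4}e^{-|m|/K}.$$
The integral of this bound against $y_1y_2\,dy_1dy_2$ is at most $K|c_1c_2|^{-2}$. Since $2-p<1$, Fubini's theorem applies. By \eqref{B5} with $\nu=4-p$,
$$\iiint y_1y_2\,e^{-qt-\xi\cdot y}\,\varpi\,dt\,dy_1dy_2=\frac{c_\alpha\kappa^{4-p}}{4\pi^2}\int_L\int_L\frac{\Psi(c_1,c_2)\,dc_1dc_2}{(\xi_1-\kappa c_1)^2(\xi_2-\kappa c_2)^2}.$$
Close both contours to the right. By Cauchy's formula and \eqref{prod}, the result is $-\partial_1\partial_2\Phi$, which equals $\int y_1y_2e^{-qt-\xi\cdot y}\,\Pi(dt,dy)$. This identifies $\Pi$ on $\{y_1y_2>0\}$.

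Finally, fix $q<q'$ and $\xi_2$, and let $\xi_1\to\infty$. The denominator in \eqref{Phiw} is $2^{p-1}\xi_1^p+O(1)$. Therefore
$$\int(e^{-qt}-e^{-q't})e^{-\xi\cdot y}\,\Pi(dt,dy)=\Phi(q',\xi)-\Phi(q,\xi)=O(\xi_1^{2-2p})\to0.$$
So $\Pi(y_1=0)=0$, and by symmetry $\Pi(y_2=0)=0$. $\square$

\medskip
\textbf{Remark:} For $\alpha=2\pi/3$, the exponent is a divided difference:
$$\Phi=\frac23\,\kappa^{1/2}\,\frac{\cos(3a/2)-\cos(3b/2)}{\cos a-\cos b}.$$
Then \eqref{Kp} and \eqref{B1} give $\varpi=(2\pi)^{-1}(y_1+y_2)^{1/2}\,t^{-5/2}e^{-(y_1+y_2)^2/2t}$. Up to normalization, this is the measure found in \cite{DPW}.

\section{The Vervaat transform of Brownian motion in a cone}

We return to a general cone in $\R^d$.

\medskip
\textbf{Proof of Theorem \ref{free}:} The path $(B_{1-s}-B_1)_{0\le s\le1}$ is a Brownian motion. This reversal maps cyclic shifts to cyclic shifts, and first passage paths to paths that stay in $\oC$. So the two probabilities in the statement are equal. If $p\ge2$, they vanish by Theorem \ref{main}(a).

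Let $p<2$. Integrate \eqref{bias} and \eqref{Q} against $\varphi_1(x)\,dx$ and substitute $w=x+e_\zeta$. Since $-e_\zeta\in\oC$, every $w\in C$ comes from some $x\in C$. Thus the law of the two pieces of $V(B)$ on $\cE$ is
$$1\{\zeta<1\}\,\zeta\,n(de)\int_Cu_{1-\zeta}(w)\,\FF^{1-\zeta,w}(df)\,dw.$$
Given $\zeta$, this is a product measure. By \eqref{nzeta} and $\int u_{1-t}=c_0(1-t)^{\gamma-1}$,
$$\PP(\cE,\ Z\in dt)=\gamma\,\frac{t^{-\gamma}(1-t)^{\gamma-1}}{\Gamma(\gamma)\Gamma(1-\gamma)}\,dt.$$
This is $\gamma$ times the $\mathrm{Beta}(1-\gamma,\gamma)$ density. $\square$

\medskip
\textbf{Remark:} For the half-line we recover $\PP(B_1\le0)=1/2$ and the arcsine law. For another example, take three independent real Brownian motions on $[0,1]$. The cone $\{y_1>y_2,\ y_1>y_3\}$ is the product of a line and a wedge of angle $2\pi/3$, so $p=3/2$. With probability $1/4$, some common cyclic shift makes the first motion lead throughout. With probability $3/4$, some shift makes one of the three lead throughout.

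\section{Appendix: Heat kernel and integral formulas}

\textbf{Proof of Lemma \ref{heat}:} For $d=1$, use the reflection principle. For $d\ge2$, the section $\Theta=C\cap S^{d-1}$ is a Lipschitz domain. Let $\mu_1<\mu_2\le\cdots$ be its Dirichlet eigenvalues, with orthonormal eigenfunctions $m_j$. Put $\nu_j=(\mu_j+(d/2-1)^2)^{1/2}$. Then $p=\nu_1+1-d/2$, and $h$ is a multiple of $|x|^pm_1(x/|x|)$. The skew-product expansion \cite{BS} reads
$$\varphi^C_t(x,y)=\frac{e^{-(|x|^2+|y|^2)/2t}}{t\,(|x||y|)^{d/2-1}}\sum_{j\ge1}I_{\nu_j}(z)\,m_j\Big(\frac x{|x|}\Big)m_j\Big(\frac y{|y|}\Big),\qquad z=\frac{|x||y|}t.$$

Take $x=\varepsilon x_0$. The killed heat kernel of $\Theta$ is dominated by that of the sphere, so $\sum_{\nu_j\le k}m_j(x_0/|x_0|)^2\le Kk^{d-1}$ for $k\ge1$. Also $I_\nu(z)\le(z/2)^\nu e^z/\Gamma(\nu+1)$. Hence, as a function of $y/|y|$, the sum over $j\ge2$ has $L^2(\Theta)$ norm at most $Kz^{\nu_2}e^{Kz}$. Its contribution to $\varepsilon^{-p}\varphi^C_t(\varepsilon x_0,\cdot)$ is therefore $O(\varepsilon^{\nu_2-\nu_1})$ in $L^1$.

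By dominated convergence, the term $j=1$ contributes in the limit a positive multiple of $h(x_0)u_t$, with a constant independent of $t$. Choose $|x_0|$ so that this limit is $u_t$. In particular $t^{p/2}\PP_{x_0}(T_C>t)\to c_0$ as $t\to\infty$, and the uniform bound follows by scaling. $\square$

\medskip
The following classical formulas can be found in \cite{GR,Er}. Here $\kappa=\sqrt{2q}$ and $r,r_1,r_2>0$.
\begin{align}
\int_0^\infty e^{-qt-r^2/2t}\,t^{-\nu-1}dt&=2(\kappa/r)^\nu K_\nu(\kappa r),\label{B1}\\
\int_0^\infty e^{-r\cos a}K_\nu(r)\,dr&=\frac{\pi\sin\nu a}{\sin\nu\pi\,\sin a},\label{B2}\\
\int_0^\infty\cosh(\beta k)K_{ik}(r_1)K_{ik}(r_2)\,dk&=\frac\pi2K_0\Big(\sqrt{r_1^2+r_2^2+2r_1r_2\cos\beta}\Big),\label{B3}\\
\int_0^\infty e^{-qt-(r_1^2+r_2^2)/2t}K_\nu(r_1r_2/t)\,\frac{dt}t&=2K_\nu(\kappa r_1)K_\nu(\kappa r_2),\label{B4}\\
\int_0^\infty e^{-qt-m^2/4t}D_{\nu+1}(m/\sqrt t)\,t^{-1-\nu/2}dt&=\sqrt{2\pi}\,\kappa^\nu e^{-\kappa m}.\label{B5}
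\end{align}
Formula \eqref{B2} holds for $|\operatorname{Re}\nu|<1$ and $0<a<\pi$, formula \eqref{B3} for $0\le\beta<\pi$, and formula \eqref{B5} for $|\arg m|<\pi/4$.

\end{document}
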